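\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of homological stability for complements of closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupers and Miller, conjectured for varieties by Vakil and Wood, that complements of closures of strata in the symmetric powers of a manifold have stable rational homology. The proof uses no spectral sequences and no earlier stability theorem. It treats open, closed, orientable and non-orientable manifolds together.
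\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to deduce the main theorem of \cite{KM} directly from Poincar\'e duality, the K\"unneth formula and the long exact sequence of a closed subset.

Let $M$ be a manifold and let $\Sym_k(M)=M^k/\fS_k$. The multiplicities of the points in an element of $\Sym_k(M)$ form a partition of $k$.

\begin{definition}
For a partition $\lambda$ of $k$, the \emph{stratum} $S_\lambda(M)\subset\Sym_k(M)$ consists of the elements with multiplicities $\lambda$. We write $W_\lambda(M)$ for the complement of its closure, and $1^j\lambda$ for the partition of $j+k$ made by appending $j$ ones to $\lambda$.
\end{definition}

Guided by a convergence theorem in the Grothendieck ring of varieties, Vakil and Wood predicted that each rational Betti number of $W_{1^j\lambda}(X)$ is eventually constant in $j$ when $X$ is a smooth irreducible complex variety \cite[Conjecture F]{VW}. We prove this in the following form. The transfer map is recalled in Definition \ref{deftransfer}.

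\begin{theorem}\label{main}
Let $M$ be a connected manifold of dimension $d\geq 2$, let $\lambda$ be a partition of $k$ and let $j\geq0$. Put $\epsilon=1$ if $M$ is an orientable surface and $\epsilon=0$ otherwise. Then the transfer
\[H_i(W_{1^{j+1}\lambda}(M);\bQ)\longrightarrow H_i(W_{1^j\lambda}(M);\bQ)\]
is an isomorphism for $i\leq j+k-\epsilon$.
\end{theorem}

Theorem 1.3 of \cite{KM} has the range $i\leq j-1$, or $i\leq j/2-1$ for non-orientable surfaces. The range above is that of \cite{KMT}, which merges \cite{KM} with independent work of Tran \cite{Tr}. Both papers also give ranges of larger slope when $M$ has no homology in low degrees. One further estimate, not needed for Theorem \ref{main}, covers these as well (Proposition \ref{fine}).

The proofs in \cite{KM,KMT} start from homological stability for configuration spaces \cite{Ch,RW}. They pass to the strata by one spectral sequence and to unions of strata by a second. The argument is then adapted to odd-dimensional and non-orientable manifolds, and closed manifolds require a resolution by punctures and a third spectral sequence. Petersen \cite{Pe} proved a much more general stability theorem, without an explicit range, using FI-modules and a spectral sequence built from the cohomology of posets of strata.

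Our idea is to give each point a height in $[0,1]$ and to impose the condition defining $W_{1^j\lambda}(M)$ only on the points of height $1$. This does not change compactly supported cohomology. The points of height $0$ are unconstrained, so they form a full symmetric power, where stability is linear algebra. Among the remaining points, one of multiplicity one can take any height in $(0,1]$, and this interval has no compactly supported cohomology. What is left has only multiple points, and so has large codimension.

\begin{remark}
Several ingredients come from earlier work. Comparison with symmetric powers in compactly supported cohomology goes back to Arnol'd \cite{Ar} and Segal \cite{Se}, and the use of the transfer for closed manifolds to Church \cite{Ch}. Its description by the fundamental class of $M$ appears in work of Knudsen \cite{Kn} and of Randal-Williams \cite{RW2}, who follows Banerjee \cite{Ba}. Those papers also contain, for configuration spaces, the two sign phenomena we use: collisions are rationally invisible in odd dimensions, and double points anticommute in even dimensions. Splitting off unconstrained points parallels the treatment of singletons in \cite{Ch,Pe} and the role of the zeta function in \cite{VW}. The cube of heights is a geometric form of the Koszul complexes used for FI-homology \cite{CE} and for symmetric monomial ideals \cite{MR}. We do not know of an earlier use of it for this problem.
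\end{remark}

\subsection{Outline}
Section \ref{secCS} collects what we need about compactly supported cohomology. Section \ref{secproof} proves Theorem \ref{main}, and Section \ref{secfine} proves the range of larger slope.

Throughout, coefficients are rational and $M$ is a connected topological manifold of dimension $d\geq2$, not necessarily of finite type. We take $M$ to have no boundary, since pushing in a collar preserves multiplicities.

\section{Compactly supported cohomology}\label{secCS}

We write $H^*_c$ for sheaf cohomology with compact supports. The following facts are standard \cite{Br,Iv}.

\begin{proposition}\label{standard}
Let $X$ and $X'$ be locally compact Hausdorff spaces with local systems $L$ and $L'$.
\begin{enumerate}[(i)]
\item A closed subset $C\subset X$ gives a long exact sequence, natural under pullback along proper maps,
\[\cdots\to H^{q-1}_c(C;L)\to H^q_c(X\setminus C;L)\to H^q_c(X;L)\to H^q_c(C;L)\to\cdots.\]
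\item There is an isomorphism $H^*_c(X\times X';L\boxtimes L')\cong H^*_c(X;L)\otimes H^*_c(X';L')$, compatible with (i).
\item If $X$ is an $e$-manifold with orientation system $\omega_X$, then $H^q_c(X;L)=0$ for $q>e$, and $H^{e-i}_c(X;\omega_X)\cong H_i(X)$. This isomorphism is natural for open embeddings and is compatible with products up to sign.
\end{enumerate}
\end{proposition}

In particular $H^*_c((0,1])=0$, and $H_c^*((0,1)^u)$ is the sign representation of $\fS_u$ in degree $u$.

Suppose a finite group $G$ acts on $(X,L)$. We say that $X$ is \emph{cut} into finitely many pieces if $G$ permutes the pieces and $X$ has a finite filtration by closed invariant subsets whose successive differences are topological disjoint unions of pieces. Let $G_Y$ denote the stabilizer of a piece $Y$.

\begin{lemma}\label{cut}
If $H^q_c(Y;L)^{G_Y}=0$ for every piece $Y$, then $H^q_c(X;L)^G=0$.
\end{lemma}

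\begin{proof}
For a disjoint union of pieces, the invariants are the sum of the groups $H^q_c(Y;L)^{G_Y}$ over orbit representatives. Taking invariants is exact, so we can induct along the filtration by Proposition \ref{standard}(i).
\end{proof}

For a partition $\pi$ of the set $\{1,\ldots,n\}$ into $s$ blocks, let $F_\pi\subset M^n$ consist of the tuples in which $x_p=x_q$ exactly when $p$ and $q$ share a block. It is a copy of the space $F_s$ of $s$ distinct ordered points in $M$, a manifold of dimension $ds$. Filtering by $s$ cuts $M^n$ into the $F_\pi$.

The next lemma improves on the dimension bound for $F_s$. Theorem \ref{main} needs it only for surfaces and with $b=1$, when the vanishing hypothesis is empty.

\begin{lemma}\label{sign}
Let $d$ be even and $1\leq b<d$, and suppose $H^q_c(M)=0$ for $d-b<q<d$. Let $\delta=\dim H^d_c(M)$, which is $1$ if $M$ is orientable and $0$ if not. Let $\fS_u$ permute the last $u$ points of $F_{v+u}$, and let $L$ be pulled back from $F_v$. Then the sign representation occurs in $H^*_c(F_{v+u};L)$ only in degrees at most
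\[N=d(v+u)-b(u-\delta).\]
\end{lemma}

\begin{proof}
The bound holds for $H^*_c(F_v\times M^u;L)=H^*_c(F_v;L)\otimes H^*_c(M)^{\otimes u}$. Indeed, a tensor with two factors from $H^d_c(M)$ is fixed by their transposition. So a tensor that survives antisymmetrization has at least $u-\delta$ factors from $H^{\leq d-b}_c(M)$.

By the long exact sequence, it remains to prove the bound $N-1$ for the complement of $F_{v+u}$ in $F_v\times M^u$. Cut this complement into pieces $F_\pi$ and apply Lemma \ref{cut} to $L\otimes\mathrm{sgn}$. If two of the last $u$ points coincide, their transposition acts trivially on $(F_\pi,L)$, and the piece contributes nothing. Otherwise $l\geq1$ of them sit on the first $v$ points, and $F_\pi\cong F_{v+u-l}$ with $\fS_{u-l}$ permuting the others. By induction on $u$, this piece contributes only in degrees at most $N-(d-b)l\leq N-1$.
\end{proof}

\section{The proof for all manifolds}\label{secproof}

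We will replace $W_{1^j\lambda}(M)$ by a space $E_n$ of points with heights. Filtering $E_n$ reduces stability to a vanishing statement for its subspace $P_n$ of positive heights (Proposition \ref{reduce}). We prove that statement by counting dimensions (Proposition \ref{vanish}).

Put $n=j+k$. Moving the ones of $\lambda$ into $1^j$ does not change $n$, and if no part remains then both spaces in Theorem \ref{main} are empty. So we assume that $\lambda=\lambda_1+\cdots+\lambda_r$ with $r\geq1$ and all parts at least $2$.

Call a tuple of points of $M$ \emph{bad} if there are disjoint sets of indices, of sizes $\lambda_1,\ldots,\lambda_r$, on each of which it is constant. Call it \emph{good} otherwise. Then:
\begin{enumerate}[(a)]
\item every subtuple of a good tuple is good;
\item adding or deleting a point distinct from all the others does not affect goodness.
\end{enumerate}
The bad tuples form a closed subset of $M^n$, in which those with multiplicities $1^j\lambda$ are dense. So if $\tilde W_n\subset M^n$ is the open set of good tuples, then $W_{1^j\lambda}(M)=\tilde W_n/\fS_n$, and its rational homology is $H_*(\tilde W_n)^{\fS_n}$.

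\begin{definition}\label{deftransfer}
The \emph{transfer} $H_*(\tilde W_{n+1})^{\fS_{n+1}}\to H_*(\tilde W_n)^{\fS_n}$ is induced by forgetting the last point.
\end{definition}

\begin{definition}
Let $I=[0,1]$, and call $t_p$ the \emph{height} of $x_p$ in $(x,t)\in M^n\times I^n$. Set
\[E_n=\{(x,t)\in M^n\times I^n:\text{the points of height $1$ form a good tuple}\}.\]
Let $P_n\subset E_n$ be the subspace where all heights are positive.
\end{definition}

By (a), both are open in $M^n\times I^n$. Let $\omega$ be the orientation system of $M^n$ with its natural $\fS_n$-action, pulled back to $M^n\times I^n$. For a locally closed subset $Z\subset M^n\times I^n$ with stabilizer $G\subset\fS_n$, write
\[h_i(Z)=H^{dn-i}_c(Z;\omega)^G\qquad(i\in\mathbb Z).\]
The closed slice $t_{n+1}=0$ of $E_{n+1}$ is $E_n\times M$. Restricting to it and then integrating over $M$, that is, projecting $H^*_c(M;\omega_M)$ to $H^d_c(M;\omega_M)=\bQ$, defines
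\[\tau\colon h_i(E_{n+1})\to h_i(E_n).\]

\begin{lemma}\label{same}
There are isomorphisms $h_i(E_n)\cong H_i(\tilde W_n)^{\fS_n}$ under which $\tau$ is the transfer, up to sign.
\end{lemma}

\begin{proof}
By (a), the part of $E_n$ over $\tilde W_n$ is the open set $\tilde W_n\times I^n$. The part over a bad $F_\pi$ is $F_\pi\times(I^n\setminus K)$, where $K$ is a non-empty union of closed faces containing $(1,\ldots,1)$. Since $K$ is compact and contractible, $H^*_c(I^n\setminus K)=0$. Lemma \ref{cut} and Proposition \ref{standard} now give
\[h_i(E_n)\cong h_i(\tilde W_n\times I^n)\cong H^{dn-i}_c(\tilde W_n;\omega)^{\fS_n}\cong H_i(\tilde W_n)^{\fS_n}.\]
The slice of $\tilde W_{n+1}\times I^{n+1}$ is $\tilde W_{n+1}\times I^n$, an open subset of $\tilde W_n\times M\times I^n$. So $\tau$ corresponds to extension by zero from $\tilde W_{n+1}$ to $\tilde W_n\times M$, followed by integration over $M$. These two maps are Poincar\'e dual to the inclusion and the projection.
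\end{proof}

\begin{proposition}\label{reduce}
Suppose that $h_*(P_m)\otimes\tilde H_*(M)^{\otimes(n+1-m)}$ vanishes in degrees below $N$ for all $0\leq m\leq n+1$. Then $\tau\colon h_i(E_{n+1})\to h_i(E_n)$ is an isomorphism for $i<N$.
\end{proposition}

\begin{proof}
First consider $V_s=H_*(M^s)^{\fS_s}$, with $V_{-1}=0$. Expanding $H_*(M^s)=(\bQ\oplus\tilde H_*(M))^{\otimes s}$ shows that an invariant is freely determined by its $\fS_l$-invariant components in $\tilde H_*(M)^{\otimes l}\otimes\bQ^{\otimes(s-l)}$ for $0\leq l\leq s$. The map $f\colon V_s\to V_{s-1}$ induced by forgetting the last point discards the component $l=s$ and keeps the others. So $f$ is onto and its kernel lies in $\tilde H_*(M)^{\otimes s}$.

Now let $E_n^m\subset E_n$ be the closed subset where at most $m$ heights are positive, and let $Z_n^m=E_n^m\setminus E_n^{m-1}$. Points of height $0$ are unconstrained, so $Z^m_n$ is a disjoint union of $\binom nm$ copies of $P_m\times M^{n-m}$, permuted transitively by $\fS_n$. Restricting to the copy where the first $m$ heights are positive gives
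\[h_*(Z_n^m)\cong h_*(P_m)\otimes V_{n-m}.\]
The slices of $E^m_{n+1}$ and $Z^m_{n+1}$ are $E^m_n\times M$ and $Z^m_n\times M$. So $\tau$ is defined on these spaces too, and commutes up to sign with the long exact sequences
\[h_{i+1}(E^{m-1})\to h_i(Z^m)\to h_i(E^m)\to h_i(E^{m-1})\to h_{i-1}(Z^m).\]
On $h_*(Z^m_{n+1})$ it is $1\otimes f$ up to sign, so it is onto in all degrees and, by hypothesis, injective in degrees below $N$. By the five lemma and induction on $m$, the map $h_i(E^m_{n+1})\to h_i(E^m_n)$ is bijective for $i<N$ and onto for $i=N$. Take $m=n+1$.
\end{proof}

\begin{proposition}\label{vanish}
We have $h_i(P_m)=0$ for $i<m-\epsilon$. If $d$ is odd and $m>0$, then $h_*(P_m)=0$.
\end{proposition}

\begin{proof}
As $P_0$ is a point, let $m>0$. Cut $M^m\times(0,1]^m$ first by the partition $\pi$, and then by the set $T$ of indices of height less than $1$, filtering by $|T|$. The pieces are the manifolds
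\[Y_{\pi,T}\cong F_\pi\times(0,1)^T,\]
and $P_m$ is a union of some of them. We use Lemma \ref{cut} throughout. If $p$ and $q$ share a block, their transposition fixes $F_\pi$ pointwise and multiplies $\omega|_{F_\pi}$ by $(-1)^d$. It therefore acts on $H^*_c(Y_{\pi,T};\omega)$ by
\begin{equation}\label{transp}
(-1)^d\ \text{ if }p,q\notin T,\qquad\qquad(-1)^{d+1}\ \text{ if }p,q\in T.
\end{equation}

Let $d$ be odd. On a piece outside $P_m$ two points of height $1$ coincide, so that piece has $h_*=0$ by \eqref{transp}. Hence $h_*(P_m)\cong h_*(M^m\times(0,1]^m)=0$.

Let $d$ be even. If $\pi$ has a block of size one, then by (b) the part of $P_m$ over $F_\pi$ is a product with $(0,1]$, and it has $h_*=0$. If $T$ meets a block twice, then $h_*(Y_{\pi,T})=0$ by \eqref{transp}. So we need only consider pieces $Y=Y_{\pi,T}$ in which every block $B$ has $|B|\geq2$ and $|B\cap T|\leq1$. The group $h_i(Y)$ vanishes for $i$ below
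\[dm-\dim Y=\sum_{B\in\pi}\bigl(d(|B|-1)-|B\cap T|\bigr).\]
Each summand is at least $|B|$, except when $d=2$, $|B|=2$ and $|B\cap T|=1$, in which case it is $|B|-1$. This finishes the proof for $d>2$.

For $d=2$, suppose there are $u$ such exceptional blocks, so that $dm-\dim Y\geq m-u$. They are permuted by a subgroup $\fS_u$ of the stabilizer of $Y$, which acts on $H^*_c((0,1)^T)$ by the sign. So $h_i(Y)$ lies in the sign part of $H_c^{dm-i-|T|}(F_\pi;\omega)$. Each exceptional block contributes the trivial factor $\omega_M\otimes\omega_M$ to $\omega$, so Lemma \ref{sign} applies with $b=1$ and $\delta=\epsilon$. It improves the dimension bound by $u-\epsilon$, giving $h_i(Y)=0$ for $i<(m-u)+(u-\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $M$ is connected, $\tilde H_*(M)$ lies in degrees at least $1$. By Proposition \ref{vanish}, the hypothesis of Proposition \ref{reduce} holds with $N=n+1-\epsilon$. Now apply Lemma \ref{same}.
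\end{proof}

\begin{remark}
If $M$ is the interior of a manifold with non-empty boundary, adding a point near the boundary defines a stabilization map $\sigma$. Dold's argument \cite{Do} shows that it is a rational isomorphism wherever the transfer is. Rescale $\tau$ to be the sum over all ways of deleting a point, so that $\tau\sigma=1+\sigma\tau$ on $H_*(\tilde W_n/\fS_n)$ for all $n\geq0$. By induction on $n$, the map $\tau\sigma$ is annihilated by the polynomial $(X-1)\cdots(X-n-1)$, so it is invertible.
\end{remark}

\section{The range for manifolds with vanishing homology}\label{secfine}

In this section $M$ is orientable and $\tilde H_i(M)=0$ for $i\leq a$, where $0\leq a<d-1$. This is the condition $(*)_a$ of \cite{KM,KMT}. We put $b=a+1$ and prove the following.

\begin{proposition}\label{fine}
If $\lambda$ is a partition of $k$ into $r$ parts, the transfer of Theorem \ref{main} is an isomorphism for
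\[i<\min\bigl(b(k+j+1),\ d(k-r)+b(j+1)-1\bigr).\]
\end{proposition}

Moving the ones of $\lambda$ into $1^j$ can only enlarge this range, so we keep the assumptions of Section \ref{secproof}. The range contains the range $i<\min(b(k+j),d(k-r)+bj-2)$ stated in \cite{KM}. Since $k-r\geq k/2$, it also contains the range $i\leq\min(b,d/2)(j+k)-1$ of \cite{KMT}. The other rational ranges for $W_{1^j\lambda}(M)$ in those papers lie within that of Theorem \ref{main}. All we need is a sharper count for the same pieces $Y_{\pi,T}$.

\begin{lemma}\label{vanishfine}
For $m>0$ we have $h_i(P_m)=0$ for $i<d(k-r)+b(m-k)-1$.
\end{lemma}

\begin{proof}
By Proposition \ref{vanish} we may take $d$ even, so that $\omega$ is equivariantly trivial. Fix $\pi$ with $s$ blocks and $x\in F_\pi$, and write $x\setminus U$ for $x$ with the indices in $U$ deleted. Let $c$ be the least size of a block, and call the blocks of size $c$ \emph{small}.

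Cut the part of $P_m$ over $F_\pi$ by the set $T'$ of indices of height less than $1$ outside the small blocks. If $x\setminus T'$ is good, the heights in the small blocks are unconstrained, so the piece has a factor $(0,1]$ and $h_*=0$. If it is bad, cut further into the $Y_{\pi,T}$. By \eqref{transp} we may assume that $T$ meets each block at most once.

As $x\setminus T'$ is bad and $x\setminus T$ is good, there are $T'\subset U\subset T$ and $p\in T\setminus U$ such that $x\setminus U$ is bad and $x\setminus(U\cup\{p\})$ is good. The block $B_0$ containing $p$ is small and misses $U$. By (b) we have $c\geq2$, so $B\setminus U$ is non-empty for every block $B$. Choose disjoint sets $A_1,\ldots,A_r$ witnessing that $x\setminus U$ is bad. Then
\begin{equation}\label{first}
m-|U|-s=\sum_B(|B\setminus U|-1)\geq\sum_l(|A_l|-1)=k-r.
\end{equation}
Every block $B$ with $|B\setminus U|\geq c$ contains some $A_l$. Otherwise we could move the sets $A_l$ lying in $B_0$ into $B\setminus U$, and $x\setminus(U\cup\{p\})$ would be bad. The remaining blocks are the $g=|U\setminus T'|$ small blocks meeting $U$. Hence
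\begin{equation}\label{second}
g\geq s-r.
\end{equation}

The $u=|T\setminus T'|\geq g+1$ small blocks meeting $T$ are permuted by a subgroup $\fS_u$ of the stabilizer of $Y_{\pi,T}$, acting on $H^*_c((0,1)^T)$ by the sign. The hypothesis of Lemma \ref{sign} holds by Poincar\'e duality, so $h_i(Y_{\pi,T})$ vanishes for $i$ below
\begin{align*}
d(m-s)-|T|+b(u-1)&\geq d(m-s)-|U|-1+bg&&\text{as }|T|=|U|+u-g\\
&\geq(d-b)(m-s)-|U|+b(m-r)-1&&\text{by \eqref{second}}\\
&\geq(d-b)(k-r)+b(m-r)-1&&\text{by \eqref{first} and }d-b\geq1.
\end{align*}
The last expression equals $d(k-r)+b(m-k)-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fine}]
Now $\tilde H_*(M)$ lies in degrees at least $b$. So the graded vector space in Proposition \ref{reduce} vanishes below degree $b(n+1)$ when $m=0$. When $m>0$, Lemma \ref{vanishfine} shows that it vanishes below degree $d(k-r)+b(n+1-k)-1$. Apply Proposition \ref{reduce} and Lemma \ref{same}.
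\end{proof}

\end{document}
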